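\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\cM}{\mathcal{M}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title{A chiral critical point at large chemical potential in 2+1-flavor soft-wall AdS/QCD}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The three-flavor soft-wall model with a constant bulk mass is believed to have no chiral critical point, because numerical work found its critical line in the Columbia Plot to be independent of the quark chemical potential $\mu$. We show analytically that the model does have one. For every choice of light and strange quark masses there is a first-order transition at all sufficiently large $\mu$, so the first-order region eventually covers any bounded part of the Columbia Plot. For three degenerate flavors of any mass $m\geq35$ MeV, which includes the whole crossover range found at $\mu=0$, we prove that the first-order transitions end at a critical point with nonzero temperature and infinite chiral susceptibility. The cause is a nonlinear instability of the near-extremal horizon, with the exact threshold $3v_3^2=2v_4$ in the cubic and quartic couplings. The large-$\mu$ transition does not depend on the dilaton profile, and it also occurs in the running-mass models introduced later. The critical point lies at $\mu>1.43$ GeV, outside the range of heavy-ion collisions.
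\end{abstract}

\section{Introduction}

Whether the chiral transition of quark matter has a critical point is a central open question in nuclear physics. Lattice QCD finds a crossover at zero quark chemical potential \cite{Aoki}, and the sign problem keeps it from following the transition to high density. The question is often posed in terms of the Columbia Plot \cite{Brown}, which records the order of the transition as a function of the quark masses $m_l$ and $m_s$. A critical point is expected if the first-order region at small masses grows with $\mu$ until it reaches the masses of interest \cite{deForcrand}.

Holographic models have no sign problem, and Einstein--Maxwell--dilaton backgrounds give critical points in the equation of state \cite{DeWolfe}. The chiral condensate is more directly studied in the soft-wall model \cite{KKSS}. With a modified dilaton, a quartic potential and a 't~Hooft determinant, this model gives the expected Columbia Plot at $\mu=0$ \cite{Chelabi,LiHuang,Chen}. Bartz and Jacobson placed it on a charged black hole \cite{BJ16,BJ18}. They found a flavor-symmetric critical mass of 35 MeV (Ref.~\cite{Chen} gives 36.9 MeV) and saw no significant motion of the critical line between $\mu=0$ and 300 MeV. They concluded that the model cannot have a critical point.

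Later work accepted this conclusion and changed the action. A running bulk mass gives a critical point at $\mu\simeq0.35$ GeV \cite{Fang}, and its dependence on the parameters is mapped in \cite{BMB}. Couplings to the bulk gauge field give a tricritical point for two flavors \cite{Tang}. A recent study with constant bulk mass again found no critical point in the range examined \cite{Ahmed}. These phase diagrams are numerical, and each covers a bounded range of $\mu$.

In this paper we prove that the unmodified model of \cite{BJ18} has a critical point. We also establish a first-order transition at large $\mu$, for all quark masses, in a class of models that includes those of \cite{BJ18,Fang,BMB}. The argument draws on two known ideas. A neutral scalar condenses near an extremal horizon if its mass violates the AdS$_2$ Breitenlohner--Freedman (BF) bound \cite{HHH,Iqbal}. The chiral field saturates this bound, so its fate is decided by nonlinear terms. Its near-horizon equation turns out to be that of a reaction-diffusion front, and our threshold is the boundary between linear and nonlinear speed selection found by Hadeler and Rothe \cite{HR}. We use their logistic profile, together with the weighted-energy criterion of Lucia, Muratov and Novaga \cite{LMN}. What we need from both is derived below.

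\section{Soft-Wall Model}

The background is the AdS--Reissner-Nordstr\"om black hole of unit AdS radius,
\be
ds^2=\frac1{z^2}\left(-f\,dt^2+d\vec y^{\,2}+\frac{dz^2}{f}\right),\qquad f=1-(1+Q^2)u^4+Q^2u^6,
\ee
where $u=z/z_h$. We write $x=u^2$ and measure the distance from extremality by $\tau=2-Q^2\in(0,2]$. In the normalization of \cite{BJ18},
\be
f=(1-x)^2(1+2x)+\tau x^2(1-x),\qquad \mu=\frac{\sqrt{2-\tau}}{z_h},\qquad T=\frac{\tau}{2\pi z_h}. \label{thermo}
\ee
The ratio $T/\mu$ is an increasing function of $\tau$ alone.

The scalar field is a probe with diagonal expectation value $\mathrm{diag}(\chi_1,\chi_2,\chi_3)/\sqrt2$, where $\chi_1=\chi_2=\chi_l(z)$ and $\chi_3=\chi_s(z)$. Up to a positive factor, its Euclidean action is $\int_0^1\mathcal L\,du$, with
\be
\mathcal L[\chi]=w\left[\tfrac12u^2f\,|\partial_u\chi|^2+V(\chi)\right],\qquad w=\frac{e^{-\Phi}}{u^5},
\ee
\be
V=\sum_{i=1}^3\left(\tfrac12m_5^2\chi_i^2+b\chi_i^4\right)-3a\chi_1\chi_2\chi_3,\qquad a=-v_3,\quad b=v_4 .
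\ee
The dilaton $\Phi$ and the bulk mass $m_5^2$ may be any smooth functions of $z^2$. We assume throughout that
\be
\Phi(0)=0,\qquad m_5^2(z)\le m_5^2(0)=-3,\qquad a>0,\qquad a^2<2b. \label{class}
\ee
The running-mass models \cite{Fang,BMB} belong to this class, with $a^2/b\simeq1.69$.

We call the model of \cite{BJ18} the \emph{reference model}. It has $m_5^2=-3$, $a=3$ and $b=8$, so $a^2/b=9/8$. We allow both dilaton profiles of \cite{BJ16},
\be
\Phi=-\mu_1^2z^2+(\mu_0^2+\mu_1^2)z^2F(\mu_2^2z^2),\qquad F(y)=\tanh y\ \text{ or }\ 1-e^{-y}, \label{dilaton}
\ee
with $(\mu_0,\mu_1,\mu_2)=(430,830,176)$ MeV. Define $z_0=1/(\sqrt3\mu_1)$ and $\varepsilon(x)=-\partial_x\Phi$. Both profiles obey $0\le F\le y$, $0\le F_y\le1$ and $F_{yy}\le0$, and $\mu_2^2z_0^2<0.015$. This gives the only properties of (\ref{dilaton}) that we use:
\be
\varepsilon\le\tfrac13\ \text{ if } z_h\le z_0,\qquad \varepsilon\ge0.32\ \text{ if } z_h=z_0,\qquad z\,\partial_z\Phi\ \text{ decreases on }[0,z_0]. \label{dilprop}
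\ee

\section{Chiral Symmetry Restoration}

The equations of motion are
\be
D\chi_i=\partial_iV,\qquad D=w^{-1}\partial_u\,wu^2f\,\partial_u . \label{eom}
\ee
Solutions must be regular at the horizon. Near the boundary they behave as
\be
\chi_i=\chi_i^0+L_iu^3\ln u+\frac{\sigma_i}{\zeta}z_h^3u^3+\dots,\qquad \chi^0_i=M_iu+3aM_jM_ku^2, \label{uv}
\ee
where $\{i,j,k\}=\{1,2,3\}$, $M_i=\zeta m_iz_h$ and $\zeta=\sqrt3/(2\pi)$. The $L_i$ are fixed by the parameters, and the $\sigma_i$ are the condensates. At given parameters the condensates determine the solution.

To compare solutions we need a finite grand potential. We write $\chi=\chi^0+\varphi$, subtract $\mathcal L[\chi^0]$, and integrate the term linear in $\partial_u\varphi$ by parts. The surface term cancels against the usual quadratic counterterm. Up to terms that are the same for all solutions, this leaves
\be
\Omega=\int_0^1du\,w\left[\tfrac12u^2f|\partial_u\varphi|^2+W+R\cdot\varphi\right],
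\ee
where
\[
W=V(\chi^0+\varphi)-V(\chi^0)-\nabla V(\chi^0)\cdot\varphi,\qquad R=\nabla V(\chi^0)-D\chi^0=O(u^3).
\]
It is defined for all $\varphi$ with finite norm $\|\varphi\|^2=\int_0^1[u^{-3}(1-u)|\partial_u\varphi|^2+u^{-5}|\varphi|^2]\,du$.

Replacing $\chi_i$ by $|\chi_i|$ does not raise $\Omega$. An \emph{equilibrium state} is a nonnegative global minimum of $\Omega$. A \emph{first-order point} is a point with two distinct equilibrium states, which then have different condensates. We track states by the horizon value $h=\chi_l(u=1)$.

It is convenient to treat $p=(\tau,z_h,M_l,M_s)\in(0,2]\times[0,\infty)^3$ as independent parameters. Then $z_h$ enters only through $\Phi(z_hu)$ and $m_5^2(z_hu)$. Sending $\mu\to\infty$ at fixed $T/\mu$ and fixed quark masses gives $z_h=M_l=M_s=0$. We call this the \emph{dense limit}. In it $\Phi=0$ and $m_5^2=-3$ for every model in the class (\ref{class}).

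\begin{lemma}\label{compact}
Equilibrium states exist for every $p$ and are regular solutions of (\ref{eom}, \ref{uv}). If $p_n\to p$, any sequence of equilibrium states at $p_n$ has a subsequence that converges, uniformly on compact subsets of $(0,1]$, to an equilibrium state at $p$. If $M_l=M_s$, every equilibrium state has $\chi_l=\chi_s$.
\end{lemma}

\begin{proof}
We have $W=V(\varphi)+O(u|\varphi|^2+u|\varphi|^3)$, together with $3\varphi_1\varphi_2\varphi_3\le\sum|\varphi_i|^3$ and $b\varphi_i^4-a|\varphi_i|^3\ge-a^2\varphi_i^2/4b$. Since $a^2<2b$, there are $\theta<2$ and a small $u_0$ such that $W+\theta|\varphi|^2\ge0$ for $u<u_0$. Hardy's inequality reads
\[
\int_0^{u_0}u^{-3}|\partial_u\varphi|^2du\ge4\int_0^{u_0}u^{-5}|\varphi|^2du .
\]
The part of $\Omega$ from $u<u_0$ is therefore the sum of a coercive quadratic form, the integral of a nonnegative function, and a bounded linear term. On $(u_0,1)$ the norm is that of radial $H^1$ functions on a disc with radial coordinate $\sqrt{1-u}$. This space embeds compactly in $L^4$, and the quartic term dominates $W$. So $\Omega$ is weakly lower semicontinuous and coercive, locally uniformly in $p$. It is also continuous in $p$, uniformly on bounded sets of $\varphi$. Hence minima exist, and minima at $p_n$ have a subsequence converging weakly to a minimum at $p$.

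Minima solve (\ref{eom}). Finiteness of the norm excludes the logarithm at the horizon and fixes the sources. At the maximum of the largest component, (\ref{eom}) gives $4b\chi_i^2\le|m_5^2|+3a\chi_i$, so the fields are uniformly bounded. The identity $wu^2f\,\partial_u\chi=-\int_u^1w\nabla V\,du$ then bounds $\partial_u\chi$ up to the horizon, which gives the uniform convergence.

For equal masses, $\Omega[\chi_l,\chi_s]$ exceeds $\frac23\Omega[\chi_l,\chi_l]+\frac13\Omega[\chi_s,\chi_s]$ by $a\int w(\chi_l-\chi_s)^2(2\chi_l+\chi_s)\,du$. At a minimum this must vanish.
\end{proof}

Lemma \ref{compact} gives a \emph{jump criterion}. Suppose that along a continuous path of parameters no equilibrium state has $h=\ell$, while states with $h<\ell$ and with $h>\ell$ both occur. The parts of the path carrying each kind of state are closed and cover the path, so they intersect. The path therefore contains a first-order point.

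\subsection{Flavor-symmetric case}\label{sym}

For equal masses there is one field $\chi$ and one source $M$. Except where stated, in this subsection we take either $z_h=0$, or $m_5^2=-3$ with the dilaton (\ref{dilaton}) and $z_h\le z_0$. Let $\rho$ be the proper distance from the horizon, with primes denoting $d/d\rho$, so that $x'=-2x\sqrt f$. The equation of motion describes a particle with friction,
\be
\chi''+c\chi'+g(\chi)=0,\qquad g=\chi G,\qquad G=3+3a\chi-4b\chi^2. \label{particle}
\ee
The particle starts from rest at $\chi=h$ in the potential $-U$, where $U=-\frac32\chi^2-a\chi^3+b\chi^4$. With $\mathcal A=e^{-\Phi}\sqrt f/u^4$, the friction is
\be
c=\frac{\mathcal A'}{\mathcal A}=\frac{2-Q^2x^3+2(1-\varepsilon x)f}{\sqrt f}.
\ee
At every temperature it satisfies
\be
c\ge2\sqrt3\quad(0<x<1),\qquad\qquad c\ge4-\tfrac34x\quad(0<x\le0.4). \label{friction}
\ee
To prove this it is enough to take $\varepsilon=1/3$. In that case
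\[
2f^{3/2}\,\partial_\tau c=\tfrac43x^3(1-x)^4+\tau x^4(1-x)\left[2-x-\tfrac23x(1-x)\right]\ge0,
\]
so $c$ is at least its value at $\tau=0$,
\[
c_0=\frac{2(2+x)+\frac43x(1-x)^2}{\sqrt{1+2x}} .
\]
The first bound follows from $(2+x)^2-3(1+2x)=(1-x)^2$. For the second,
\[
(1+2x)\left[c_0^2-(4-\tfrac34x)^2\right]=\tfrac23x+\tfrac{175}{144}x^2-\tfrac{593}{72}x^3+16x^4-\tfrac{64}9x^5+\tfrac{16}9x^6 .
\]
For $x\le0.4$ this exceeds $\frac23x+x^2(1.2-8.3x+13x^2)\ge\frac23x-0.13x^2>0$.

Let $\chi_*$ be the positive zero of $G$. Nonzero equilibrium states have $0<h<\chi_*$. For such $h$ the solution of (\ref{particle}) decreases while it is positive, and it tends to zero if it stays positive. At large $\rho$ we have $u\sim\mathrm{const}\cdot e^{-\rho}$ and $c=4+O(u^2)$, so $\chi=0$ is a stable node with decay rates 1 and 3. By the standard theory of such nodes, the source $\cM(h)=\lim\chi/u$ is defined near any solution that tends to zero, and is analytic in $h$. Both $\cM$ and the $u^3$ coefficient, with their $h$ derivatives, are jointly continuous in $(h,\tau,z_h)$.

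The values of $h$ that give a positive solution with $\cM>0$ form an open set $\mathcal U$. At a boundary point of $\mathcal U$ in $[0,\chi_*)$ the solution is nonnegative and tends to zero, so $\cM=0$ there. In particular $\cM$ is not constant on any component of $\mathcal U$. Together with Lemma \ref{compact}, this shows that there are finitely many equilibrium states for each $M>0$.

The variation $\eta=\partial\chi/\partial h$ solves the linearized equation, and $\cM_h=\lim\eta/u$. The decay rates $q=-\chi'/\chi$ and $n=-\eta'/\eta$ vanish at the horizon and obey
\be
q'=q^2-cq+G,\qquad n'=n^2-cn+g_\chi . \label{riccati}
\ee
A solution with no term of order $u$ is $O(u^3)$. So if $q$ stays below a constant less than 3, then $h\in\mathcal U$. If $n$ does as well, then $\cM_h>0$.

\begin{lemma}\label{small}
For each $\tau_->0$ there is $h_0>0$ such that $h\in\mathcal U$ and $\cM_h>0$ whenever $0<h\le h_0$ and $\tau\ge\tau_-$.
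\end{lemma}

\begin{proof}
When nonnegative, both $y=q$ and $y=n$ satisfy $y'\le(y-\sqrt3)^2+6ah$. The proper distance from the horizon to $x=0.4$ is bounded for $\tau\ge\tau_-$, so for small $h$ we have $y<2$ up to that point. Beyond it $c\ge3.7$, and $y=2$ would give $y'\le-0.4+6ah<0$. Hence $y<2$ everywhere.
\end{proof}

Thus a state with zero source has either $h=0$ or $h>h_0$, and a condensate cannot appear continuously. It can still appear by a jump.

\begin{theorem}\label{threshold}
Let the quarks be massless.
\begin{enumerate}
\item[(i)] Suppose $3v_3^2>2v_4$. In every model of the class (\ref{class}) and at every $\mu>0$, chiral symmetry is broken at all sufficiently low temperatures. In the dense limit there is $\tau_c\in(0,2)$, depending only on $v_3^2/v_4$, such that all equilibrium states are nonzero for $\tau<\tau_c$, the only one is $\chi=0$ for $\tau>\tau_c$, and both kinds coexist at $\tau_c$.
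\item[(ii)] Suppose $3v_3^2\le2v_4$. Then $\chi=0$ is the only equilibrium state in the dense limit. For $m_5^2=-3$ and the dilaton (\ref{dilaton}), this already holds for all $T>0$ and $\mu\ge\sqrt6\mu_1$.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $\beta=\sqrt{2b}$, and suppose that some $\lambda\in(0,3)$ satisfies
\be
c\ge\lambda+3/\lambda\ \text{ everywhere},\qquad 3a\le\beta(2\lambda-3/\lambda). \label{nohair}
\ee
Then $G(\lambda/\beta)\le0$, so $h<\chi_*\le\lambda/\beta$ and $d=q-\lambda+\beta\chi$ is negative at the horizon. By (\ref{riccati}),
\[
d'\le(q-3/\lambda-2\beta\chi)\,d+\chi\left[3a-\beta(2\lambda-3/\lambda)\right].
\]
So $d$ stays negative, $q<\lambda$, and every nonzero state has a nonzero source. The choice $\lambda=\sqrt3$ proves (ii), since $\mu\ge\sqrt6\mu_1$ implies $z_h\le z_0$. At $z_h=0$ and $\tau=2$ we have $c=2(1+f)/\sqrt f\ge4$, and (\ref{nohair}) holds with $\lambda=5/2$ because $a<\beta$. The dense limit therefore has no nonzero state at $\tau=2$.

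For (i) we allow any $z_h$ and any dilaton. Since $m_5^2\le-3$, in the coordinate $r=1/x-1$ we have
\be
\frac\Omega3\le\int_0^\infty dr\,e^{-\Phi}\left[r(r^2+3r+\tau)(\partial_r\chi)^2+\tfrac12(1+r)U(\chi)\right], \label{rform}
\ee
with equality for constant $m_5^2$. Take $\chi=\psi(s)$, where $s=\ln(r/r_0)$ and $\psi$ has compact support. Divide the right side by $r_0e^{-\Phi(z_h)}$, and let first $\tau\to0$ and then $r_0\to0$. The limit is
\[
I[\psi]=\int ds\,e^s\left[3(\partial_s\psi)^2-\tfrac34\psi^2-\tfrac a2\psi^3+\tfrac b2\psi^4\right].
\]
Now consider
\[
\psi=\frac{\kappa/\gamma}{1+e^{\kappa s}},\qquad \gamma=\sqrt{b/6},\qquad \kappa=\frac13+\frac a{12\gamma}.
\]
The condition $3a^2>2b$ is equivalent to $\kappa>1/2$, which makes $I$ converge. We have $\partial_s\psi=-K$ with $K=\kappa\psi-\gamma\psi^2$, so $3(\partial_s\psi)^2=-6K\partial_s\psi-3K^2$. When the first of these terms is integrated by parts, the cubic and quartic terms of $I$ cancel, leaving
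\be
I=-3\left(\kappa-\tfrac12\right)^2\int ds\,e^s\psi^2<0 . \label{negative}
\ee
Cutting $\psi$ off at large $|s|$ keeps $I$ negative. So at fixed $\mu$, and also in the dense limit, $\min\Omega<0=\Omega[0]$ for all small $\tau$.

In the dense limit, (\ref{rform}) shows that $\Omega[\chi]$ increases strictly with $\tau$ for each $\chi\ne0$. Let $\tau_c$ be the supremum of the $\tau$ for which $\min\Omega<0$. Below $\tau_c$ all equilibrium states are nonzero. By Lemmas \ref{compact} and \ref{small} they have a nonzero limit at $\tau_c$, so $\tau_c<2$. Above $\tau_c$ the minimum is zero, and by continuity it is zero at $\tau_c$ too. Strict monotonicity then excludes nonzero minima above $\tau_c$.
\end{proof}

The reference model has $3v_3^2=27>16=2v_4$, so it has a first-order transition at infinite $\mu$. We now follow this transition to finite $\mu$. The first ingredient is that the chiral field grows as one moves toward the origin along a ray of fixed $T/\mu$.

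\begin{lemma}\label{order}
Fix $\tau$. Let $\chi$ and $\tilde\chi$ be equilibrium states at $(z_h,M)$ and $(\tilde z_h,\tilde M)$, with $z_h\le\tilde z_h\le z_0$ and $M<\tilde M$. Then $\chi(u)\le\tilde\chi(u)$ for all $u$.
\end{lemma}

\begin{proof}
Let $y=\min(\chi,\tilde\chi)$ and $Y=\max(\chi,\tilde\chi)$. With $\mathcal L$ evaluated at $z_h$, define
\[
\Delta=\mathcal L[\chi]-\mathcal L[y]=\mathcal L[Y]-\mathcal L[\tilde\chi],\qquad S(s)=\int_s^1\Delta\,du .
\]
Near $u=0$ we have $Y=\tilde\chi$ and $\Delta=0$. On $[s,1]$ the function $\xi=\max(y,\chi(s))$ matches $\chi$ at $u=s$, so $\int_s^1\mathcal L[\chi]\le\int_s^1\mathcal L[\xi]$ by minimality. Also $\mathcal L[\xi]\le\mathcal L[y]$, because $U$ decreases on $[0,\chi_*]$. Hence $S\le0$.

The ratio of weights $J=\tilde w/w$ is nondecreasing in $u$ by (\ref{dilprop}). Therefore
\[
\tilde\Omega[Y]-\tilde\Omega[\tilde\chi]=\int_0^1J\Delta\,du=J(0)S(0)+\int_0^1S\,\partial_uJ\,du\le0 .
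\]
So $Y$ is also a minimum, and it solves the equation of motion. It agrees with $\tilde\chi$ near the boundary, and hence everywhere.
\end{proof}

The second ingredient is a boundary that the first-order points cannot reach. It is proved in Section \ref{potential}.

\begin{lemma}\label{wall}
In the reference model, suppose that either $\tau\ge1$, $z_h\le z_0$ and $M>0$, or $z_h=z_0$ and $M\ge0.0067$. Then only one $h\in\mathcal U$ has $\cM(h)=M$, and $\cM_h>0$ there.
\end{lemma}

At $z_h=z_0$ the source is $M=m/(2\pi\mu_1)$, which exceeds $0.0067$ for $m\ge35$ MeV.

\begin{theorem}\label{cep}
In the reference model with $m_l=m_s=m\ge35$ MeV, there is a point $(T_E,\mu_E)$ at which the equilibrium state is unique and $|\partial\sigma/\partial m|$ is infinite. It is a limit of first-order points along which the jump in $\sigma$ tends to zero. It satisfies
\be
\sqrt3\mu_1<\mu_E\le Cm,\qquad 0<T_E<\frac{\mu_E}{2\pi}, \label{location}
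\ee
where $\sqrt3\mu_1\simeq1.438$ GeV and $C$ does not depend on $m$.
\end{theorem}

\begin{proof}
We use $(\tau,M)$ as coordinates on the phase diagram, with $z_h=M/(\zeta m)\le z_0$. Take $h_0$ from Lemma \ref{small} with $\tau_-=\tau_c/2$. The parameter $1/m$ ranges over a compact interval once $0$ is included, so the choices made below with Lemma \ref{compact} near $M=0$ are uniform in $m$.

\emph{First-order points exist with $\tau>\tau_c$.} At $(\tau_c,0)$ no state has $h=h_0/2$. By Lemma \ref{compact}, the same is true for $|\tau-\tau_c|\le\delta$ and $M\le\delta$ if $\delta$ is small. By Lemma \ref{order}, all states at $(\tau_c,\delta)$ lie above the nonzero state at $(\tau_c,0)$, so they have $h>h_0/2$. This remains true at $(\tau_1,\delta)$ for some $\tau_1\in(\tau_c,\tau_c+\delta)$. At $(\tau_1,0)$ the only state is $\chi=0$. The jump criterion gives a first-order point with $\tau=\tau_1$.

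\emph{They stay away from $M=0$.} Let $\mathcal C$ be the set of first-order points with $\tau\ge\tau_1$ and $z_h\le z_0$. As $M\to0$ with $\tau\ge\tau_1$, all equilibrium states have $h\to0$. Since $\cM$ is strictly increasing on $(0,h_0]$, two such states cannot coexist. So $M\ge M_*>0$ on $\mathcal C$, with $M_*$ independent of $m$.

\emph{They end.} Choose a sequence in $\mathcal C$ converging to $(\tau_E,M_E)$, where $\tau_E$ is the supremum of $\tau$ on $\mathcal C$. Passing to a subsequence, the coexisting horizon values converge to equilibrium values $h\le\tilde h$. Either $h<\tilde h$, or $h=\tilde h$ and Rolle's theorem gives $\cM_h=0$. In both cases Lemma \ref{wall} forces $\tau_E<1$ and $z_h<z_0$. With (\ref{thermo}) this proves (\ref{location}), with $C=\sqrt2\zeta/M_*$.

Suppose there were several equilibrium states at $(\tau_E,M_E)$. They are finite in number, so some level $\ell$ between their horizon values is not attained, either there or nearby. By Lemma \ref{order}, for small $\delta'$ all states at $(\tau_E,M_E+\delta')$ have $h>\ell$ and all states at $(\tau_E,M_E-\delta')$ have $h<\ell$. By Lemma \ref{compact} this persists when $\tau$ is slightly increased. The jump criterion then gives a point of $\mathcal C$ with $\tau>\tau_E$, which is impossible.

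The state is therefore unique. Hence $h=\tilde h$, the jump in $\sigma$ tends to zero, and $\cM_h=0$. The variation $\eta$ is then a normalizable zero mode. It is not identically zero, so its $u^3$ coefficient is nonzero and $\partial\sigma/\partial h\ne0$. When $m$ is varied at fixed $(T_E,\mu_E)$, the equilibrium values of $h$ are continuous at this point by Lemma \ref{compact}. It follows that $|\Delta\sigma/\Delta m|\to\infty$.
\end{proof}

\subsection{2+1 flavors}

Unequal masses enter only through $M_l$ and $M_s$, and both vanish in the dense limit. The transition of Theorem \ref{threshold} therefore controls the whole Columbia Plot. Define
\be
t_c=\frac{\tau_c}{2\pi\sqrt{2-\tau_c}}>0 .
\ee

\begin{theorem}\label{columbia}
Consider any model of the class (\ref{class}) with $3v_3^2>2v_4$. For each $\delta>0$ there are constants $\mu_*$ and $C_*$ such that, for all $m_l,m_s\ge0$ and all
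\be
\mu\ge\max\left(\mu_*,\,C_*m_l,\,C_*m_s\right),
\ee
there is a first-order transition at a temperature $T$ with $|T/\mu-t_c|<\delta$. The jump in $h$ is bounded below independently of $\mu$ and the masses.
\end{theorem}

\begin{proof}
Choose $0<\tau_-<\tau_c<\tau_+<2$ so that $|T/\mu-t_c|<\delta$ on $[\tau_-,\tau_+]$, and take $h_0$ from Lemma \ref{small}. In the dense limit, no equilibrium state on this interval has $h\in[h_0/3,2h_0/3]$. All states at $\tau_-$ lie above this band, and the state at $\tau_+$ lies below it. These three statements remain true when $z_h$, $M_l$ and $M_s$ are small enough, since otherwise Lemma \ref{compact} would give a state violating one of them in the dense limit.

Now heat the system at fixed $\mu$, so that $\tau$ runs from $\tau_-$ to $\tau_+$. Along this path $z_h\le\sqrt2/\mu$ and $M_i\le\sqrt2\zeta m_i/\mu$, which are small if $\mu_*$ and $C_*$ are large. The jump criterion gives coexisting states on opposite sides of the band.
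\end{proof}

For $\mu\ge\mu_*$ the first-order region of the Columbia Plot thus contains the square $m_l,m_s\le\mu/C_*$. Every pair of masses with a crossover or a second-order transition at $\mu=0$ enters the first-order region at finite $\mu$. The critical line cannot be independent of $\mu$.

The theorem also applies to the running-mass models. In \cite{Fang} the transition temperature was followed up to $\mu=1.1$ GeV and found to fall toward zero. Theorem \ref{columbia} shows that at large $\mu$ these models have a first-order transition whose temperature rises, as $T\simeq t_c\mu$. The slope depends on neither the dilaton, the running mass, nor the quark masses.

\subsection{Chiral potential}\label{potential}

The shape of the potential explains these results. The extremal throat has squared AdS$_2$ radius $1/12$, so its BF bound is $m_5^2\ge-3$. The curvature $U_{\chi\chi}=-3-6a\chi+12b\chi^2$ saturates this bound at the origin, and the determinant term takes it below the bound for $0<\chi<a/2b$. By Theorem \ref{threshold}, this window supports a condensate in the dense limit exactly when $3a^2>2b$.

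It remains to prove Lemma \ref{wall}, which says that the window causes no instability if the throat is short or the source is large enough. In the reference model,
\be
G=3+9\chi-32\chi^2,\qquad g_\chi=3+18\chi-96\chi^2\le\tfrac{123}{32}.
\ee
It suffices to show that $\cM_h>0$ for every $h\in\mathcal U$ whose source satisfies the hypotheses. Indeed, if $h$ is raised from such a value, $\cM$ increases, so the hypotheses continue to hold and $h$ cannot leave $\mathcal U$ before $\chi_*$. The same source is then never reached twice. We will use the identity
\be
-Dx^\alpha=4\alpha\left[2-Q^2x^3-(\alpha+\varepsilon x)f\right]x^\alpha . \label{power}
\ee

\paragraph{The case $\tau\ge1$.}
For $\alpha=1$ the bracket in (\ref{power}) is affine in $Q^2\in[0,1]$. At $Q^2=0$ it is at least $1+x^2-x/3\ge35/36$. At $Q^2=1$ it is at least $1+x(1-x)(5x-1)/3\ge59/60$. So $-Dx/x\ge35/9>g_\chi$, and while $\eta>0$,
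\[
\left[\mathcal A(x\eta'-\eta x')\right]'=\mathcal A\,x\eta\left(-Dx/x-g_\chi\right)>0 .
\]
Since $\mathcal A$ vanishes at the horizon, $\eta/x$ increases with $\rho$. Thus $\eta\ge u^2$, so $\eta$ is not $O(u^3)$ and $\cM_h>0$.

\paragraph{The case $z_h=z_0$: a lower bound on $\chi$.}
Let $\underline\chi=0.0067\sqrt x\,(1-x/8)$. By (\ref{power}) and $\varepsilon\ge0.32$, we have $(D+3)\underline\chi\ge0.0067\,x^{3/2}P$, where
\[
P=-(1+Q^2)x\left(1-\tfrac98x\right)+3Q^2x^2\left(1-\tfrac58x\right)+0.64f\left(1-\tfrac38x\right).
\]
This is affine in $Q^2$, so we check its sign at the two ends. At $Q^2=0$, using $(1+x)(1-\frac38x)\ge1$,
\[
P\ge\tfrac98x^2-1.64x+0.64>0 .
\]
At $Q^2=2$ the first two terms sum to $-3x+\frac{75}8x^2-\frac{15}4x^3$. This is positive for $0.4\le x\le1$. For $x\le0.4$ it is at least $-2/7$, while the last term of $P$ exceeds $0.35$. Hence $(D+3)\underline\chi\ge0$.

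Suppose that $\vartheta=\inf\chi/\underline\chi<1$. Because $M\ge0.0067$, the infimum is attained at some $x\in(0,1]$. There $\chi-\vartheta\underline\chi$ has a minimum equal to zero, so $(D+3)(\chi-\vartheta\underline\chi)\ge0$. This includes the horizon, where $D=-4\tau\partial_x$. But $\chi<0.0067$ at that point, so $(D+3)\chi=-9\chi^2+32\chi^3<0$, a contradiction. Therefore $\chi\ge\underline\chi$, and in particular
\be
\chi>0.004\quad\text{for }x\ge0.4. \label{lower}
\ee

\paragraph{The region $\chi\ge0.004$.}
Here we use $\chi$ as the independent variable, and a dot denotes $-\chi\,d/d\chi=q^{-1}d/d\rho$. The friction drops out of the equation for the ratio $k=n/q$:
\be
\dot k=k(k-1)-\frac{Gk-g_\chi}{q^2}. \label{ratio}
\ee
We bound $n$ and $k$ together. On $0.004\le\chi\le0.294$ define the positive functions
\be
A=1.025-2.9\chi,\qquad B=1-4\chi+j,\qquad j=\max\left\{0.18,\ \frac1{7.3+\ln\chi}\right\}.
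\ee
We verify at the end that they satisfy
\begin{align}
A\dot A&<(A-1)^2+3\chi-\tfrac{32}3\chi^2, \label{ia}\\
A\dot B&>(B-1)^2+6\chi-32\chi^2, \label{ib}\\
GB&>g_\chi A, \label{ic}
\end{align}
where (\ref{ib}) holds for both one-sided derivatives at the corner of $j$. Put $\bar q=\sqrt3A$, $\bar n=\sqrt3B$ and $\bar k=B/A$. Then (\ref{ia}) and (\ref{ib}) read
\[
\bar q\,\dot{\bar q}<\bar q^2-2\sqrt3\,\bar q+G,\qquad \bar q\,\dot{\bar n}>\bar n^2-2\sqrt3\,\bar n+g_\chi ,
\]
and together they imply
\be
\dot{\bar k}>\bar k(\bar k-1)-\frac{G\bar k-g_\chi}{\bar q^2}. \label{kbar}
\ee

We claim that $n<\bar n$ and $k<\bar k$ down to $\chi=0.004$. Both hold initially. If $h>0.294$, then $g_\chi<0$ and hence $n\le0$ until $\chi=0.294$. If $h\le0.294$, then at the horizon $n=0$ and $k=g_\chi/G<\bar k$ by (\ref{ic}).

Consider the first point at which either bound fails. If $n=\bar n$ and $k\le\bar k$, then $q\ge\bar q$. Since $\dot{\bar n}>0$, (\ref{friction}) and (\ref{riccati}) give
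\[
q\dot n\le\bar n^2-2\sqrt3\,\bar n+g_\chi<\bar q\,\dot{\bar n}\le q\,\dot{\bar n},
\]
so $n$ cannot have reached $\bar n$ from below. If $k=\bar k$ and $n\le\bar n$, then $q\le\bar q$. Now (\ref{ratio}), (\ref{ic}) and (\ref{kbar}) give $\dot k<\dot{\bar k}$, which is equally impossible. This proves the claim. Since $B(0.004)<1.55$, we have $n<2.7$ throughout this region.

\paragraph{The region $\chi\le0.004$.}
Here $g_\chi\le3.072$, and $x<0.4$ by (\ref{lower}). So $\sqrt f>0.8$ and $c\ge4-\frac34x$. The function $n_1=2.95-\frac58x$ exceeds $2.7$ and has $n_1'=\frac54x\sqrt f>x$. At a point where $n=n_1$ we would have
\[
n'\le n_1\left(n_1-4+\tfrac34x\right)+3.072=-0.0255+1.025x-\tfrac5{64}x^2<x .
\]
So $n$ stays below $n_1\le2.95$, and $\cM_h>0$.

\paragraph{Verification of (\ref{ia})--(\ref{ic}).}
The right side of (\ref{ia}) minus the left side is at least $0.000625-0.1175\chi+6.15\chi^2$, which has negative discriminant.

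For (\ref{ib}), the branch $j=0.18$ applies only for $\chi>0.17$. There the left side minus the right side is $4.4\chi^2-0.46\chi-0.0324>0$. On the other branch $\chi<0.175$ and $\dot B=4\chi+j^2$, and the difference is
\[
0.025j^2+\chi Z,\qquad Z=8j-2.9j^2-1.9+4.4\chi .
\]
The function $1/(7.3+\ln\chi)$ is convex. Its tangents at $\ln\chi=-2.65$ and $\ln\chi=-2.3$ give
\be
j\ge0.261-0.655\chi,\qquad j\ge0.24-0.4\chi . \label{tangents}
\ee
Also $Z$ increases with $j$, since $j<1$. For $\chi\le0.1$ the first tangent gives $Z\ge-0.0096+0.15\chi-1.25\chi^2\ge-0.0096$. There $j\ge0.2$, so the difference is at least $0.001-0.00096>0$. For $0.1\le\chi\le0.175$ the second tangent gives $Z\ge-0.148+1.75\chi-0.47\chi^2>0$.

For (\ref{ic}), we have $GB-g_\chi A=jG-0.075-12.75\chi+82.6\chi^2-150.4\chi^3$. For $\chi\le0.15$ the second tangent bounds this below by
\[
0.645-11.79\chi+71.32\chi^2-137.6\chi^3 .
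\]
The minimum of this cubic on $[0,0.15]$ lies near $\chi=0.137$ and exceeds $0.014$. For $0.15\le\chi\le0.294$ we use $j\ge0.18$, which gives the lower bound
\[
0.465-11.13\chi+76.84\chi^2-150.4\chi^3 .
\]
Its only stationary point in the interval is a maximum, and it exceeds $0.012$ at both ends. This completes the proof of Lemma \ref{wall}.

\section{Conclusion}

We have studied 2+1-flavor soft-wall AdS/QCD at large chemical potential by analytic methods. When $3v_3^2>2v_4$, the determinant term condenses the chiral field in the near-extremal throat, even where the symmetric state is linearly stable. For $2/3<v_3^2/v_4<2$, this gives a first-order transition at $T\simeq t_c\mu$ for all quark masses and all dilaton profiles in the class considered. The couplings used in \cite{BJ18,Fang,BMB} all lie in this range.

In the model of \cite{BJ18}, the critical line therefore depends on $\mu$, and there is a critical point for every flavor-symmetric mass of at least 35 MeV. No running mass or extra coupling is needed. This does not conflict with the near constancy of the critical line observed up to $\mu=300$ MeV, but that observation cannot be extrapolated.

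Several questions remain. For unequal masses we have proved that the transition becomes first order, but the endpoint with its zero mode has been constructed only for $m_l=m_s$. The threshold $3v_3^2=2v_4$ is sharp for condensation in the dense limit, and we have not excluded other critical points below it. We have also not computed $t_c$ or $\mu_E$. In the reference model $\kappa-\frac12\simeq0.05$, so the trial function in (\ref{negative}) needs a very long throat. This suggests that $t_c$ is very small and that $\mu_E$ lies far above its lower bound, so a numerical search should use $\ln\tau$ as its variable. Finally, the results concern homogeneous probe fields on a fixed background, and they are not a prediction for QCD. Models meant to restore chiral symmetry in cold dense matter will have to avoid this instability, and it would be useful to know whether backreaction removes it.

\end{document}
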